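\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{question}{Question}
\newtheorem*{remark}{Remark}
\newtheorem*{standing}{Standing notations}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Mor}{Mor}

\title{Twisted unipotent groups and a retract rational threefold which is not stably rational}
\author{Claude}
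\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\renewcommand{\thefootnote}{}
\footnotetext{\textit{$2020$ Mathematics Subject Classification}. Primary 14E08, 14M20, 20G15, 12F20.}
\footnotetext{\textit{Keywords and phrases}. Stable rationality, retract rationality, unipotent groups, imperfect fields, permutation modules.}}

\begin{abstract}
The smallest known examples of varieties which are retract rational but not stably rational are algebraic tori of dimension 4. By a theorem of Kunyavskii, no torus of dimension 3 has this property. We will give an example of dimension 3. It is an intersection of three affine quadrics over $\F_2(t)$. None of its powers is stably rational, although its product with a second threefold is rational. The example belongs to a family of unipotent groups $U_V$, defined over any imperfect field of characteristic $p$ and indexed by the Galois representations $V$ over $\F_p$. We solve the problems of stable rationality, retract rationality and stable birational classification for all these groups: the stable birational class of $U_V$ determines $V$ up to permutation summands, and conversely.
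\end{abstract}

\section{Introduction}

Let $k$ be an infinite field and $X$ be a $k$-variety. One says that $X$ is rational if it is $k$-birational to an affine space, and stably rational if $X\times\A^n$ is rational for some $n$. Following Saltman \cite{Sa}, $X$ is called retract rational if the inclusion of some non-empty open subset $W\subset X$ can be factored as $W\to Y\to X$ with $Y$ open in an affine space. Thus
\[
\text{rational}\ \Rightarrow\ \text{stably rational}\ \Rightarrow\ \text{retract rational}\ \Rightarrow\ \text{unirational}.
\]
For curves the four notions agree. The first implication is strict already for surfaces \cite{BCTSS}. See \cite{FL} for recent results on the properties which lie just below retract rationality.

This paper is concerned with the second implication. As far as we know, the following question has been open over every field.

\begin{question}
Is a retract rational variety of dimension $3$ necessarily stably rational? Is this so, at least, for linear algebraic groups?
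\end{question}

\begin{example}\label{ex:tori}
Let $T$ be an algebraic torus. It is stably rational if and only if the flabby class of its character lattice is zero, and retract rational if and only if this class is invertible \cite{EM,CTS1,Sa,Vo}. The obstruction goes back to Swan's work on Noether's problem \cite{Sw}. In small dimensions the following results are known.
\end{example}

\begin{theorem}[Voskresenskii \cite{Vo}, Kunyavskii \cite{Ku}]\label{t:ku}
A torus of dimension at most $2$ is rational. A torus of dimension $3$ is rational as soon as it is retract rational.
\end{theorem}

\begin{theorem}[Colliot-Th\'el\`ene, Sansuc, Le Bruyn \cite{CTS2,LB}]\label{t:lb}
Let $L/k$ be a separable extension of degree $5$ whose Galois closure has group $S_5$. Then the norm one torus of $L/k$, which has dimension $4$, is retract rational but not stably rational.
\end{theorem}

All the $4$-dimensional tori with this property were found by Hoshi and Yamasaki \cite{HY}. Over a perfect field, a smooth connected linear group of dimension at most $3$ is a torus or is rational, so Theorem \ref{t:ku} leaves no room for a smaller example among such groups. Over an imperfect field there are also the non-split unipotent groups.

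\begin{example}\label{ex:U}
Suppose that $k$ has characteristic $p>0$ and is imperfect. Fix $c\in k\setminus k^p$, and put $\theta=c^{1/p}$, $E=k(\theta)$. The group
\[
U=R_{E/k}(\Gm)/\Gm
\]
is smooth, connected, commutative and killed by $p$. As a variety, it is the complement in $\PP^{p-1}$ of the hypersurface defined by
\begin{equation}\label{eq:norm}
N(z)=\sum_{0\le i\le p-1}c^iz_i^p=\Bigl(\sum_{0\le i\le p-1}\theta^iz_i\Bigr)^p .
\end{equation}
In particular it is rational. This group was studied by Oesterl\'e \cite[Chapter VI]{Oe}. For the general theory of non-split unipotent groups see \cite{KMT}, and for the unirational ones see the work of Achet \cite{Ac} and Rosengarten \cite{Ro}.
\end{example}

A torus is obtained from $\Gm$ by tensoring with a Galois lattice. We apply the same construction to $U$.

\begin{defn}\label{d:UV}
Let $k_s$ be a separable closure of $k$ and $\Gamma=\Gal(k_s/k)$. By a \emph{$\Gamma$-module} we mean a finite-dimensional $\F_p$-vector space $V$ with a continuous linear action of $\Gamma$. If $m=\dim V$, then $U_{k_s}\otimes_{\F_p}V$ is isomorphic to $U_{k_s}^m$, and $\Gamma$ acts on it through both factors. We denote by $U_V$ the $k$-group obtained from it by Galois descent. It is a unipotent group of dimension $m(p-1)$.

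A \emph{permutation module} is a $\Gamma$-module of the form $\F_p[S]$ where $S$ is a finite $\Gamma$-set. Two $\Gamma$-modules $V_1$, $V_2$ are \emph{similar} if $V_1\oplus P_1\simeq V_2\oplus P_2$ for some permutation modules $P_1$, $P_2$.
\end{defn}

The groups $U_V$ have simple equations. For a vector or a matrix $v$, write $v^{(p)}$ for the result of raising every entry to the $p$-th power.

\begin{prop}\label{p:eq}
For $A\in GL_m(k)$ define $V_A=\{v\in k_s^m: v^{(p)}=Av\}$. Then $V_A$ is a $\Gamma$-module of dimension $m$, and $U_{V_A}$ is isomorphic to the subvariety of $\A^{mp}$ defined by
\begin{equation}\label{eq:HA}
\sum_{0\le i\le p-1}c^i\,y_i^{(p)}=A\,y_{p-1},\qquad y_0,\ldots,y_{p-1}\in\A^m .
\end{equation}
Every $\Gamma$-module of dimension $m$ is isomorphic to some $V_A$.
\end{prop}

Our first main result describes these groups up to stable birational equivalence. Recall that $X_1$ and $X_2$ are stably birational if $X_1\times\A^{n_1}$ and $X_2\times\A^{n_2}$ are birational for some $n_1$, $n_2$.

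\begin{theorem}\label{t:main}
Let $k$ be an imperfect field of characteristic $p$, and let $V$, $V_1$, $V_2$ be $\Gamma$-modules.

{\rm (1)} $U_{V_1}$ and $U_{V_2}$ are stably birational if and only if $V_1$ and $V_2$ are similar. In particular, $U_V$ is stably rational if and only if $V$ is similar to $0$.

{\rm (2)} $U_V$ is retract rational if and only if $V$ is a direct summand of a permutation module. This is always so when the image of $\Gamma$ in $GL(V)$ has order prime to $p$.

{\rm (3)} $U_V$ is stably birational to a smooth proper $k$-variety if and only if it is stably rational.
\end{theorem}

Our second main result gives a negative answer to both parts of the Question.

\begin{theorem}\label{t:three}
Let $k$ be an imperfect field of characteristic $2$, and let $V$ be a $\Gamma$-module of dimension $3$ on which $\Gamma$ acts through a group of order $7$. Put $X=U_V$ and $X^*=U_{V^*}$. Then the threefold $X$ is retract rational but not stably rational. More precisely, $X\times X^*$ is rational, while no two of the varieties $X^r$ $(r\ge 0)$ are stably birational.

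For instance, over $k=\F_2(t)$ we may take for $X$ the threefold in $\A^6$ defined by
\begin{equation}\label{eq:X}
u_1^2+tx_1^2=x_2,\qquad u_2^2+tx_2^2=x_3,\qquad u_3^2+tx_3^2=x_1+x_2 .
\end{equation}
\end{theorem}

This example is part of a complete list in dimension at most $3$, which may be compared with Theorem \ref{t:ku}.

\begin{theorem}\label{t:list}
Let $k$ be an imperfect field of characteristic $p$, $V$ be a $\Gamma$-module, and $G$ be the image of $\Gamma$ in $GL(V)$. If $\dim U_V\le 2$, then $U_V$ is rational. If $\dim U_V=3$, then $p=2$, $G\subset GL_3(\F_2)$, and exactly one of the following holds:
\begin{enumerate}
\item[{\rm (i)}] $|G|$ divides $6$, and $U_V$ is rational;
\item[{\rm (ii)}] $|G|=7$ or $21$, and $U_V$ is retract rational but not stably rational;
\item[{\rm (iii)}] $4$ divides $|G|$, and $U_V$ is not retract rational.
\end{enumerate}
\end{theorem}

In odd characteristic, the one-dimensional modules already give a family of hypersurfaces for which the answer depends on a single coefficient.

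\begin{theorem}\label{t:hyp}
Let $k$ be a field of odd characteristic $p$, $c\in k\setminus k^p$ and $\lambda\in k^\times$. The hypersurface
\[
H_\lambda:\quad y_0^p+cy_1^p+\cdots+c^{p-1}y_{p-1}^p=\lambda y_{p-1}
\]
in $\A^p$ is retract rational. If $\lambda$ is a $\frac{p-1}{2}$-th power in $k$, then $H_\lambda$ is rational. Otherwise it is not stably rational.
\end{theorem}

The method is modelled on that of Swan \cite{Sw} and Voskresenskii \cite{Vo}, who compare two open embeddings of a variety $W$ by means of the Galois module of morphisms $W_{k_s}\to\Gm$. That module gives no obstruction for the threefold of Theorem \ref{t:three}; see Proposition \ref{p:swan}. We use instead the morphisms $W_{k_s}\to U$, which detect the divisors that become non-reduced over $E$. The imperfection of $k$ is essential here. By Theorem \ref{t:main} (3) our threefold has no smooth proper model, and we do not settle the Question for varieties over perfect fields.

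Proposition \ref{p:eq} is proved in Section 2, together with a rationality lemma. Section 3 studies morphisms to $U$, and Section 4 deduces Theorem \ref{t:main}. Theorems \ref{t:three}, \ref{t:list} and \ref{t:hyp} are proved in Section 5. In Section 6 we compare our obstruction with the classical one, and obtain a necessary condition for the stable rationality of an arbitrary smooth connected unipotent group.

\begin{standing}
From now on $k$, $p$, $c$, $\theta$, $E$ and $U$ are as in Example \ref{ex:U}. Note that $k$ is infinite. Varieties are geometrically integral, open subsets are non-empty, and both are defined over $k$ unless another field is indicated. For a variety $X$ we write
\[
X_s=X\times_k k_s,\qquad X'=X\times_k k_s(\theta),
\]
and $\pi:X'\to X_s$ for the projection. The group $\Gamma$ acts on $k_s(\theta)=k_s\otimes_kE$, fixing $\theta$. The dual of a $\Gamma$-module $V$ is denoted by $V^*$. Permutation modules are self-dual.
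\end{standing}

\section{Proof of Proposition \ref{p:eq} and some rational groups}

\begin{proof}[Proof of Proposition \ref{p:eq}]
Let $H_A$ be the additive group defined by \eqref{eq:HA}, and write $H$ for $H_A$ when $m=1$ and $A=1$.

\medskip
Step 1. We recall Oesterl\'e's isomorphism $U\simeq H$ \cite[Chapter VI]{Oe}.

For a $k$-algebra $R$, let $\delta$ be the $R$-derivation of $R\otimes_kE$ with $\delta(\theta)=1$. Then $\delta^p=0$, and the kernel of $\delta$ is $R$. For a unit $x$ of $R\otimes_kE$ write
\[
y=\delta(x)/x=\sum_{0\le i\le p-1}y_i\theta^i,\qquad y_i\in R .
\]
As operators on $R\otimes_kE$ we have $\delta+y=x^{-1}\circ\delta\circ x$. Jacobson's formula gives
\[
0=(\delta+y)^p=\delta^p+y^p+\delta^{p-1}(y)=\sum_i c^iy_i^p-y_{p-1}.
\]
Hence $x\mapsto(y_0,\ldots,y_{p-1})$ is a homomorphism $R_{E/k}(\Gm)\to H$ with kernel $\Gm$. It induces a closed immersion $U\to H$.

Over $E$, put $\ell=\sum_i\theta^iy_i$. In the coordinates $\ell,y_1,\ldots,y_{p-1}$ the equation of $H$ is $y_{p-1}=\ell^p$. Thus $H$ is integral of dimension $p-1$, and $U\simeq H$.

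\medskip
Step 2. By Lang's theorem \cite{La}, the morphism $B\mapsto B^{(p)}B^{-1}$ from $GL_m$ to itself is \'etale and surjective. Choose $B\in GL_m(k_s)$ with $B^{(p)}=AB$. A vector $v=Bw$ lies in $V_A$ if and only if $w^{(p)}=w$. Hence the columns of $B$ form an $\F_p$-basis of $V_A$.

The homomorphism
\[
H_s\otimes_{\F_p}V_A\to(H_A)_s,\qquad (y_0,\ldots,y_{p-1})\otimes v\mapsto(y_0v,\ldots,y_{p-1}v)
\]
commutes with $\Gamma$. It is an isomorphism, because the substitution $y_i=Bw_i$ turns \eqref{eq:HA} into the equations of $H^m$. Therefore $U_{V_A}\simeq H_A$.

\medskip
Step 3. Let $V$ be any $\Gamma$-module of dimension $m$. By Hilbert's Theorem 90, the $k_s$-space $V\otimes_{\F_p}k_s$ has a basis fixed by $\Gamma$. The map $v\otimes a\mapsto v\otimes a^p$ commutes with $\Gamma$ and takes bases to bases. In the chosen basis it is therefore of the form $w\mapsto A^{-1}w^{(p)}$ with $A\in GL_m(k)$. Its set of fixed vectors is $V$. Hence $V\simeq V_A$.
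\end{proof}

We have $U_{V_1\oplus V_2}=U_{V_1}\times U_{V_2}$. A short exact sequence of $\Gamma$-modules gives a short exact sequence of groups $U_V$, since it splits as a sequence of vector spaces. If $S$ is a finite $\Gamma$-set and $L$ is the corresponding \'etale $k$-algebra, then
\begin{equation}\label{eq:weil}
U_{\F_p[S]}=R_{L/k}(U\times_kL).
\end{equation}
This is a Weil restriction of a rational variety. Hence $U_P$ is rational for every permutation module $P$.

For a finite-dimensional commutative $k$-algebra $R$, write $G_R=R_{R/k}(\Gm)$. When $B$ and $C$ are \'etale, the next lemma is a special case of a theorem of Klyachko \cite{Kl}; see also Florence and van Garrel \cite{FG}. We need it when one of the algebras is inseparable, so we include a proof.

\begin{lemma}\label{l:kl}
Let $B$ be a commutative $k$-algebra of dimension $2$, and let $C=k[T]/(f)$ where $\deg f=2r+1\ge 3$. Then the group $Q=G_{B\otimes C}/(G_B\cdot G_C)$ is rational.
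\end{lemma}

\begin{proof}
Represent the elements of $B\otimes C$ by polynomials in $B[T]$ of degree at most $2r$. Let $Y\simeq\A^{2r}$ be the space of monic polynomials of degree $r$ in $B[T]$. A general $y\in Y$ is a unit of $B\otimes C$, so we have a rational map $\varphi:Y\dashrightarrow Q$. We will construct its inverse.

For $x\in B\otimes C$ define
\[
\Lambda(x)=\{b\in C:\deg(bx)\le r\}.
\]
This is the kernel of a linear map $C\to k^{2r}$ which depends linearly on $x$. Let $\Omega\subset G_{B\otimes C}$ be the open subscheme on which $\Lambda(x)$ is a line, this line is spanned by a unit $b$, and the coefficient $a$ of $T^r$ in $bx$ is a unit of $B$. Define a morphism $\psi:\Omega\to Y$ by $\psi(x)=a^{-1}bx$.

If $u$ is a unit of $B$ and $v$ is a unit of $C$, then $\Lambda(uvx)=v^{-1}\Lambda(x)$. The same holds over any extension of $k$. Hence $\Omega$ and $\psi$ are invariant under $G_B\cdot G_C$, and $\psi$ descends to the image of $\Omega$ in $Q$. By construction, $\psi(x)$ and $x$ have the same class in $Q$. It remains to show that a general $y\in Y$ lies in $\Omega$ and satisfies $\psi(y)=y$.

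Choose a basis $1,\beta$ of $B$ and write $y=y_1+\beta y_2$, where $y_1$ is monic of degree $r$ and $\deg y_2<r$. For general $y$, the polynomials $y_1$, $y_2$ are coprime and $y$ is a unit. Let $b\in\Lambda(y)$, and write $by=z_1+\beta z_2$ with $\deg z_i\le r$. Then $y_1z_2-y_2z_1$ is divisible by $f$ and has degree at most $2r$. So it is zero. By coprimality, $(z_1,z_2)=e\cdot(y_1,y_2)$ for a scalar $e$. Thus $(b-e)y=0$ and $b=e$. Hence $\Lambda(y)$ is spanned by $1$, so that $y\in\Omega$ and $\psi(y)=y$.
\end{proof}

\begin{lemma}\label{l:rat}
Let $S$ be a finite $\Gamma$-set and $V=\F_p[S]/\F_p\cdot\sum_{s\in S}s$. Assume either that $p=2$ and $|S|\ge 3$ is odd, or that $p$ is odd and $|S|=2$. Then $U_V$ is rational.
\end{lemma}

\begin{proof}
By \eqref{eq:weil},
\[
U_V=R_{L/k}(U\times_kL)/U=G_{E\otimes L}/(G_E\cdot G_L).
\]
Since $k$ is infinite, the \'etale algebra $L$ is generated by one element. Apply Lemma \ref{l:kl}, with $(B,C)=(E,L)$ in the first case and $(B,C)=(L,E)$ in the second.
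\end{proof}

\section{Morphisms to the group $U$}

\begin{defn}\label{d:phi}
For a smooth variety $X$ define
\[
\Phi(X)=\Mor_{k_s}(X_s,U_s)/U(k_s).
\]
This is an $\F_p$-vector space with an action of $\Gamma$. It is a contravariant functor for all $k$-morphisms, dominant or not.
\end{defn}

Let $X$ be a smooth variety, and let $F$ and $F'=F\otimes_kE$ be the function fields of $X_s$ and $X'$. The group of rational maps from $X_s$ to $U_s$ is $U(F)=F'^\times/F^\times$.

The morphism $\pi$ is finite, flat and purely inseparable of degree $p$, and $X'$ is regular. Hence there is exactly one prime divisor $D'$ of $X'$ above each prime divisor $D$ of $X_s$, and
\[
\pi^*D=e_D\,D'\qquad\text{with } e_D=1\text{ or }p .
\]
The group $\Gamma$ permutes the divisors $D$ and preserves the numbers $e_D$. Define
\[
\partial_D:U(F)\to\Z/e_D\Z,\qquad f\mapsto\ord_{D'}(f)\bmod e_D .
\]

\begin{lemma}\label{l:res}
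Let $W$ be an open subset of $X$. An element $f\in U(F)$ is a morphism on $W_s$ if and only if $\partial_D(f)=0$ for every prime divisor $D$ which meets $W_s$.
\end{lemma}

\begin{proof}
Since $U$ is affine and $W_s$ is normal, $f$ is a morphism on $W_s$ if and only if it is defined at the generic point of every such $D$. Let $O$ be the local ring at this point. Then $O'=O\otimes_kE$ is the discrete valuation ring of $D'$. As $O$ is local, $U(O)=O'^\times/O^\times$. Thus $f$ is defined there if and only if it is represented by an element of $O'^\times$. This means that $e_D$ divides $\ord_{D'}(f)$.
\end{proof}

The next lemma is the essential point. Note that it gives a direct sum, whereas the corresponding statement for morphisms to $\Gm$ gives only an extension.

\begin{lemma}\label{l:split}
Let $X$ be a smooth variety such that $X'$ is an affine space over $k_s(\theta)$. Then $\Phi(X)\simeq\Pic(X_s)$. For every open subset $W\subset X$, the restriction $\Phi(X)\to\Phi(W)$ is injective, and there is a $\Gamma$-stable decomposition
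\[
\Phi(W)=\Phi(X)\oplus P
\]
where $P$ is a permutation module.
\end{lemma}

\begin{proof}
Step 1. On $X'$ every divisor is principal and every unit is constant. Hence taking divisors gives a $\Gamma$-isomorphism $F'^\times/k_s(\theta)^\times\simeq\Div(X')$. Put $I=\pi^*\dv(F^\times)$. Since $U(k_s)=k_s(\theta)^\times/k_s^\times$, we get
\[
U(F)/U(k_s)\simeq\Div(X')/I .
\]
The $p$-th power of an element of $F'$ lies in $F$. Therefore
\begin{equation}\label{eq:incl}
p\Div(X')\subset I\subset\pi^*\Div(X_s).
\end{equation}

\medskip
Step 2. Write $\Div(X')/p\Div(X')=M_0\oplus M_1$ where
\[
M_0=\bigoplus_{e_D=1}\F_p\cdot D',\qquad M_1=\bigoplus_{e_D=p}\F_p\cdot D' .
\]
Both summands are stable under $\Gamma$, and the image of $\pi^*\Div(X_s)$ is $M_0$. By \eqref{eq:incl} the image $\bar I$ of $I$ is contained in $M_0$, and
\begin{equation}\label{eq:dec}
U(F)/U(k_s)\simeq(M_0/\bar I)\oplus M_1,\qquad M_0/\bar I\simeq\pi^*\Div(X_s)/I\simeq\Pic(X_s).
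\end{equation}

\medskip
Step 3. If $e_D=1$, then $\partial_D=0$. If $e_D=p$, then $\partial_D$ is, in terms of \eqref{eq:dec}, the coefficient of $D'$ in the summand $M_1$. By Lemma \ref{l:res} we find
\[
\Phi(X)=M_0/\bar I,\qquad \Phi(W)=(M_0/\bar I)\oplus\bigoplus_{D\in S}\F_p\cdot D',
\]
where $S$ is the set of prime divisors $D\subset X_s\setminus W_s$ with $e_D=p$. This is a finite $\Gamma$-set, and the lemma follows.
\end{proof}

\begin{lemma}\label{l:UV}
Let $V$ be a $\Gamma$-module and $X=U_V\times\A^n$. Then $X'$ is an affine space, and $\Phi(X)\simeq V^*$ as $\Gamma$-modules.
\end{lemma}

\begin{proof}
Put $m=\dim V$, so that $X_s\simeq U_s^m\times\A^n$. By \eqref{eq:norm}, $U'$ is the complement of the hyperplane $\ell=0$ in $\PP^{p-1}$, where $\ell=\sum_i\theta^iz_i$. Hence $X'$ is an affine space.

For $0<j<p$, the coefficients of $z_0^j$ and $z_0^{j-1}z_1$ in $\ell^j$ are $1$ and $j\theta$. Since $\theta\notin k_s$, the form $N=\ell^p$ is irreducible over $k_s$. So $X_s$ is obtained from $(\PP^{p-1})^m\times\A^n$ by removing, for each of the $m$ factors, the inverse image of an integral hypersurface of degree $p$. It follows that $\Pic(X_s)\simeq(\Z/p\Z)^m$. By Lemma \ref{l:split}, $\dim\Phi(X)=m$.

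A linear form $V\to\F_p$ induces a homomorphism $U_s\otimes_{\F_p}V\to U_s$, and hence a morphism $X_s\to U_s$. This defines a $\Gamma$-homomorphism $V^*\to\Phi(X)$. It is injective, because a non-zero linear form gives a surjective morphism. Comparing dimensions, it is an isomorphism.
\end{proof}

\section{Proof of Theorem \ref{t:main}}

\begin{proof}[Proof of Theorem \ref{t:main}]
(1) Suppose that $V_1\oplus P_1\simeq V_2\oplus P_2$ with permutation modules $P_i$. Then $U_{V_1}\times U_{P_1}\simeq U_{V_2}\times U_{P_2}$. Since the $U_{P_i}$ are rational, $U_{V_1}$ and $U_{V_2}$ are stably birational.

Conversely, suppose that a variety $W$ is isomorphic to an open subset of $U_{V_i}\times\A^{n_i}$ for $i=1$ and for $i=2$. By Lemmas \ref{l:split} and \ref{l:UV},
\[
V_1^*\oplus P_1\simeq\Phi(W)\simeq V_2^*\oplus P_2
\]
for some permutation modules $P_1$, $P_2$. Taking duals, we find that $V_1$ and $V_2$ are similar.

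\bigskip
(2) Suppose that $V\oplus V_0=P$ is a permutation module. Then $U_V\times U_{V_0}=U_P$ has an open subset $Y$ which is isomorphic to an open subset of an affine space. Since $k$ is infinite, there is a point $(a,b)\in Y(k)$. The set $W=\{x\in U_V:(x,b)\in Y\}$ is open and contains $a$. The inclusion $W\subset U_V$ is the composite of $x\mapsto(x,b)$ and the projection $Y\to U_V$. Hence $U_V$ is retract rational.

Conversely, suppose that the inclusion of an open subset $W\subset U_V$ factors as $W\to Y\to U_V$ with $Y$ open in $\A^n$. Then the restriction map factors as
\[
\Phi(U_V)\to\Phi(Y)\to\Phi(W).
\]
By Lemma \ref{l:split} the composite has a $\Gamma$-equivariant left inverse. Thus $V^*\simeq\Phi(U_V)$ is a direct summand of $\Phi(Y)$. Applying Lemma \ref{l:split} to $Y\subset\A^n$, we see that $\Phi(Y)$ is a permutation module. Taking duals, $V$ is a direct summand of a permutation module.

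If the image $G$ of $\Gamma$ in $GL(V)$ has order prime to $p$, then $V$ is a direct summand of a free $\F_p[G]$-module by Maschke's theorem.

\bigskip
(3) A stably rational variety is stably birational to a point. For the converse, suppose that $W$ is an open subset both of $U_V\times\A^n$ and of a smooth proper variety $Z$.

Over an algebraic closure of $k$ the variety $Z$ is rational. By Chatzistamatiou and R\"ulling \cite{CR}, the groups $H^i(-,\mathcal{O})$ are birational invariants of smooth proper varieties over a perfect field. Hence $H^1(Z,\mathcal{O}_Z)=0$, and the Picard scheme of $Z$ is \'etale. It has the same points over the separably closed fields $k_s$ and $k_s(\theta)$. Therefore $\pi^*:\Pic(Z_s)\to\Pic(Z')$ is bijective.

Let $S$ be the set of prime divisors $D\subset Z_s\setminus W_s$ with $e_D=p$. Consider the $\Gamma$-homomorphism
\[
\partial=(\partial_D)_{D\in S}:\Phi(W)\to\F_p[S].
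\]
By Lemma \ref{l:res} its kernel is $\Phi(Z)$, which is zero because $Z$ is proper and $U$ is affine. For $D\in S$ we may write $D'=\pi^*\Delta+\dv(f)$, where $\Delta$ is a divisor on $Z_s$ and $f$ is a rational function on $Z'$. Then $\partial_D(f)=1$, and $\partial_C(f)=0$ for every prime divisor $C\ne D$. So $f$ defines an element of $\Phi(W)$, and $\partial$ is surjective.

Thus $\Phi(W)\simeq\F_p[S]$. On the other hand $\Phi(W)\simeq V^*\oplus P$ by Lemmas \ref{l:split} and \ref{l:UV}. Hence $V$ is similar to $0$, and $U_V$ is stably rational by (1).
\end{proof}

\section{Applications of Theorem \ref{t:main}}

\begin{lemma}\label{l:dual}
Let $V$ be a simple $\Gamma$-module with $V\not\simeq V^*$. Then no two of the varieties $(U_V)^r$, $r\ge0$, are stably birational. In particular, $U_V$ is not stably rational.
\end{lemma}

\begin{proof}
For a $\Gamma$-module $M$ let $d(M)$ be the multiplicity of $V$ as a composition factor of $M$, minus that of $V^*$. Then $d$ is additive and $d(M^*)=-d(M)$. Hence $d$ vanishes on permutation modules, and takes the same value on similar modules. Since $d(V^{\oplus r})=r$, the result follows from Theorem \ref{t:main} (1).
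\end{proof}

\begin{proof}[Proof of Theorem \ref{t:three}]
Let $G\simeq\Z/7\Z$ be the image of $\Gamma$ in $GL(V)$. Over $\F_2$ we have the factorization into irreducible polynomials
\[
T^7-1=(T+1)(T^3+T+1)(T^3+T^2+1),
\]
and the two cubic factors are reciprocal to each other. So $G$ has exactly two non-trivial simple modules over $\F_2$. They have dimension $3$ and are dual to each other. Since $G$ acts non-trivially on $V$, these modules are $V$ and $V^*$. Hence
\[
V\not\simeq V^*,\qquad V\oplus V^*\simeq\F_2[G]\Big/\F_2\cdot\sum_{g\in G}g .
\]
Now $X$ is retract rational by Theorem \ref{t:main} (2), and $X\times X^*$ is rational by Lemma \ref{l:rat}. The assertion about the powers of $X$ is Lemma \ref{l:dual}.

For the example take $k=\F_2(t)$, $c=t$ and
\[
A=\begin{pmatrix}0&1&0\\0&0&1\\1&1&0\end{pmatrix}\in GL_3(\F_2).
\]
Then \eqref{eq:HA} becomes \eqref{eq:X}. We have $A^3+A+1=0$, so $A$ has order $7$. Since $A$ has entries in $\F_2$, every $v\in V_A$ satisfies $v^{(2^i)}=A^iv$ for all $i$. Thus $V_A\subset\F_{128}^3$, and $\Gamma$ acts on $V_A$ through $\Gal(\F_{128}/\F_2)$. The action is non-trivial because $A-1$ is invertible. By Proposition \ref{p:eq}, the threefold \eqref{eq:X} is $U_V$ for $V=V_A$.
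\end{proof}

\begin{proof}[Proof of Theorem \ref{t:hyp}]
By Proposition \ref{p:eq}, $H_\lambda\simeq U_V$ where $V=\F_p\cdot v$ and $v^{p-1}=\lambda$. The group $\Gamma$ acts on $V$ by a character $\chi:\Gamma\to\F_p^\times$. Hence $H_\lambda$ is retract rational by Theorem \ref{t:main} (2).

If $\chi^2=1$, then $v^2\in k$ and $\lambda=(v^2)^{(p-1)/2}$. Conversely, if $\lambda=a^{(p-1)/2}$ with $a\in k$, we may take $v=\sqrt a$, and then $\chi^2=1$.

\medskip
\textit{Case} 1. $\chi^2\ne1$. Then $V\not\simeq V^*$, and $H_\lambda$ is not stably rational by Lemma \ref{l:dual}.

\medskip
\textit{Case} 2. $\chi^2=1$. If $\chi=1$, then $H_\lambda\simeq U$ is rational. Otherwise apply Lemma \ref{l:rat} to $S=\Gamma/\ker\chi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:list}]
Put $m=\dim V$. We may assume $m\ge1$. The inequality $m(p-1)\le3$ means that $p=3$ and $m=1$, or that $p=2$ and $m\le3$.

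If $p=3$, then $U_V$ is rational by Proposition \ref{p:eq} and Theorem \ref{t:hyp}. If $p=2$ and $m=1$, then $U_V=U$. If $p=2$ and $m=2$, let $S$ be the set of the three non-zero vectors of $V$. The natural map $\F_2[S]\to V$ is surjective, and its kernel is spanned by the sum of the elements of $S$. So $U_V$ is rational by Lemma \ref{l:rat}. This settles the case $\dim U_V\le2$.

Now let $p=2$ and $m=3$. The order of $G$ divides $|GL_3(\F_2)|=168$. The normalizer of a Sylow $7$-subgroup of $GL_3(\F_2)$ has order $21$. Since a group of order $14$ or $42$ has a normal Sylow $7$-subgroup, these two orders do not occur. Hence there are three cases.

\medskip
\textit{Case} 1. $|G|$ divides $6$.

If $|G|\le2$, then $V$ is $\F_2^3$ or $\F_2[G]\oplus\F_2$. It is a permutation module, so $U_V$ is rational. Otherwise $G$ has a normal subgroup $G_3$ of order $3$, and
\[
V=V^{G_3}\oplus[G_3,V].
\]
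The two summands are $\Gamma$-modules of dimensions $1$ and $2$. Thus $U_V$ is a product of two rational varieties.

\medskip
\textit{Case} 2. $|G|=7$ or $21$.

As $|G|$ is odd, $U_V$ is retract rational by Theorem \ref{t:main} (2). The restriction of $V$ to the subgroup of order $7$ is simple and not self-dual, by the proof of Theorem \ref{t:three}. So the same is true of $V$. By Lemma \ref{l:dual}, $U_V$ is not stably rational.

\medskip
\textit{Case} 3. $4$ divides $|G|$.

Suppose that $U_V$ is retract rational. By Theorem \ref{t:main} (2), $V$ is a direct summand of a permutation module $P$. Let $\Gamma_0$ be the kernel of $\Gamma\to G$. Then $V$ is also a direct summand of $P^{\Gamma_0}$. The latter is a permutation module for $G$, with the sums over the $\Gamma_0$-orbits as a basis.

Choose a subgroup $G_4\subset G$ of order $4$. A transitive permutation $\F_2[G_4]$-module has a one-dimensional space of invariants, so it is indecomposable. By the Krull--Schmidt theorem, the restriction of $V$ to $G_4$ is a permutation module. Since $G_4$ acts faithfully on $V$ and $\dim V=3$, we obtain an embedding of $G_4$ in $S_3$. This is impossible.
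\end{proof}

\begin{remark}
The proof of Lemma \ref{l:dual} shows that two simple modules which are not self-dual are similar only when they are isomorphic. Thus each cyclic extension of degree $7$ of an imperfect field of characteristic $2$ gives two retract rational threefolds, $X$ and $X^*$, and all the threefolds obtained in this way are pairwise not stably birational.
\end{remark}

\section{Unit lattices and other unipotent groups}

A $\Gamma$-lattice $L$ is called quasi-permutation if there is an exact sequence $0\to L\to P_1\to P_2\to0$ where $P_1$ and $P_2$ are permutation lattices; equivalently, its flabby class is zero. The classical obstruction says that, if $W$ is a smooth stably rational variety with $\Pic(W_s)=0$, then the unit lattice $\mathcal{O}(W_s)^\times/k_s^\times$ is quasi-permutation. We check that our threefold passes this test.

\begin{prop}\label{p:swan}
Let $X$ be as in Theorem \ref{t:three}, and let $W\subset X$ be an open subset with $\Pic(W_s)=0$. Then $L=\mathcal{O}(W_s)^\times/k_s^\times$ is a quasi-permutation lattice.
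\end{prop}

\begin{proof}
Step 1. Let $S$ be the set of prime divisors of $X_s$ outside $W_s$. The units of $X_s$ are constant, and $\Pic(X_s)\simeq V^*$ by Lemmas \ref{l:split} and \ref{l:UV}. Hence there is an exact sequence
\begin{equation}\label{eq:s1}
0\to L\to\Z[S]\to V^*\to0 .
\end{equation}

\medskip
Step 2. Choose a generator $\sigma$ of $G\simeq\Z/7\Z$ such that $V^*\simeq\F_2[G]/(1+\sigma+\sigma^3)$. Put $\alpha=1+\sigma-\sigma^3\in\Z[G]$. Then
\[
\alpha\cdot(1+\sigma^{-1}-\sigma^{-3})=2(1+\sigma)(1+\sigma^{-1})-\sum_{g\in G}g .
\]
If $\zeta$ is a primitive $7$-th root of unity, then $1+\zeta$ is a unit. So the image of $\alpha$ in $\Q(\zeta)$ has norm $8$. The augmentation of $\alpha$ is $1$. Thus multiplication by $\alpha$ on $\Z[G]$ is injective and its cokernel has order $8$. This cokernel maps onto $V^*$, so we get an exact sequence
\begin{equation}\label{eq:s2}
0\to\Z[G]\xrightarrow{\ \alpha\ }\Z[G]\to V^*\to0 .
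\end{equation}

\medskip
Step 3. Let $M$ be the fibre product of $\Z[S]$ and $\Z[G]$ over $V^*$. By \eqref{eq:s2}, $M$ is an extension of $\Z[S]$ by $\Z[G]$. Every extension of one permutation lattice by another splits, so $M$ is a permutation lattice. By \eqref{eq:s1} there is an exact sequence $0\to L\to M\to\Z[G]\to0$.
\end{proof}

Finally we record what remains of the method for an arbitrary form of affine space. Let $\bar k$ be an algebraic closure of $k_s$. The action of $\Gamma$ extends uniquely to $\bar k$. The hypothesis of the next theorem is satisfied by every smooth connected unipotent $k$-group.

\begin{theorem}\label{t:gen}
Let $X$ be a variety such that $X\times_k\bar k$ is an affine space. If $X$ is stably rational, then there is a $\Gamma$-equivariant exact sequence
\[
0\to\Pic(X_s)\to M_1\to M_2\to0
\]
where $M_1$ and $M_2$ are finite direct sums of modules of the form $(\Z/p^j\Z)[S]$ with $S$ a finite $\Gamma$-set. In particular $\Pic(X_s)$ is finite, and every simple $\Gamma$-module occurs in it, as a composition factor, as often as its dual.
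\end{theorem}

\begin{proof}
Choose a variety $W$ which is open both in $X\times\A^n$ and in some $\A^{n'}$. Then $\Pic(W_s)=0$. Define
\[
\Psi(W)=\mathcal{O}(W\times_k\bar k)^\times\big/\bigl(\bar k^\times\cdot\mathcal{O}(W_s)^\times\bigr).
\]

Let $Y$ be either $X\times\A^n$ or $\A^{n'}$, and let $S_Y$ be the set of prime divisors of $Y_s$ outside $W_s$. Each $D\in S_Y$ pulls back to $q_D\bar D$ over $\bar k$, where $\bar D$ is a prime divisor and $q_D$ is a power of $p$. The numbers $q_D$ are constant on $\Gamma$-orbits.

Since $Y\times_k\bar k$ is an affine space, taking divisors identifies $\mathcal{O}(W\times_k\bar k)^\times/\bar k^\times$ with $\bigoplus_{D\in S_Y}\Z\bar D$. Its subgroup $\mathcal{O}(W_s)^\times/k_s^\times$ is identified with the kernel of the surjection
\[
\bigoplus_{D\in S_Y}\Z\cdot q_D\bar D\simeq\bigoplus_{D\in S_Y}\Z D\longrightarrow\Pic(Y_s).
\]
Hence there is an exact sequence
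\[
0\to\Pic(Y_s)\to\Psi(W)\to\bigoplus_{D\in S_Y}(\Z/q_D\Z)\cdot\bar D\to0 .
\]

Taking $Y=\A^{n'}$, we see that $M_1=\Psi(W)$ has the required form. Taking $Y=X\times\A^n$, we get the required sequence, because $X$ is smooth and so $\Pic(Y_s)=\Pic(X_s)$. The last assertion holds because $(\Z/p^j\Z)[S]$ has a filtration whose quotients are the self-dual modules $\F_p[S]$.
\end{proof}

\end{document}
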